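# Renormalization of one-dimensional contact interactions for any number of particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ nonrelativistic particles on a line, with arbitrary masses and statistics and with the most general contact interaction in each pair. We show that renormalizing the two-body sector is not enough: in the theory of Yong and Son, two bosons and a third particle generically collapse to an energy of order $-\Lambda^2$. We then prove that, for finite-range regulators, one three-body repulsion renormalizes all $N$-body sectors, with a strength that can be chosen independently of $N$. In each sector the three-body coupling has a critical value. Below it the system collapses. Above it the cutoff Hamiltonian converges in the norm resolvent sense to the Hamiltonian defined by the two-body boundary conditions. The error is $O(1/\ln\Lambda)$, and this rate is optimal.

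## I. Introduction

A contact interaction fitted to two-body scattering need not define a theory of more than two particles. In three dimensions, three bosons undergo the Thomas collapse [1], and their effective field theory requires a three-body coupling [2]. It is harder to decide whether the list of necessary couplings ends there.

In this paper we answer this question in one dimension. Yong and Son [3] renormalized a three-parameter family of contact interactions, including a velocity-dependent one, and matched it to two-body boundary conditions. They left the few-body and many-body sectors open. DeSena and Tiburzi [4] extended the matching to all four parameters. Rigorous two-body limits of local and rank-two potentials, governed by their zero-energy solutions, are found in Refs. [5, 6].

Many-body models defined directly by general boundary conditions have long been studied [7–9]. Norm resolvent convergence of cutoff Hamiltonians to such models is known for the ordinary delta potential [10, 11], which needs no renormalization. For spinless fermions with an odd-wave interaction, Sekino and Nishida [12] found that a three-body term is needed and fixed it from the three-body problem. Li and Nguyen [13] found numerically, for up to five such fermions, that a lattice regulator works without one. We know of no result that removes the cutoff for general contact interactions and general $N$.

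Section II defines the theory and states the main theorem. Section III shows that the theory of Ref. [3] collapses without a three-body term. The theorem is proved in Sec. IV. Section V treats special cases, one of which shows that the rate is optimal, and Sec. VI concludes. Three estimates for the limiting Hamiltonian are derived in the Appendix.

## II. Hamiltonian

### A. Pair interactions

Take $N\ge3$ particles from a fixed finite list of species, and let $m$ be the largest mass. In the coordinates $y_i=\sqrt{2m_i}\,x_i$ the kinetic energy is $-\Delta$. For a pair $e=(ij)$ of reduced mass $\bar m_e$, put

$$s_e=\sqrt{2\bar m_e}\,(x_i-x_j)=n_e\cdot y,\qquad w_e=\sqrt{2\bar m_e}\,(m_i+m_j).$$

Here $n_e$ is the unit normal to the collision plane $\Pi_e=\{s_e=0\}$. Motion along $n_e$ preserves the center of mass of the pair. Disjoint pairs have orthogonal normals.

The pair interaction $V_e^\epsilon$ acts on the variable $s_e$ in the interval $|s_e|<\epsilon w_e$, and may be nonlocal. Any finite ranges fit into these intervals after $\epsilon$ is rescaled. Dropping the index $e$ and writing $U(\sigma)=\phi(\epsilon\sigma)$, we take

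$$(\phi,V^\epsilon\phi)=\epsilon^{-1}\big(U,[V^0+\epsilon V^1+O(\epsilon^2)]U\big),\tag{1}$$

where the bracket contains bounded self-adjoint operators on $L^2(-w,w)$. They depend only on the two species, and commute with $s\to-s$ for like particles. We make two assumptions.

**(A)** The form $t(U)=\int_{-w}^w|U'|^2+(U,V^0U)$ is nonnegative on $H^1(-w,w)$.

**(B)** No nonzero null vector of $t$ vanishes at both endpoints.

These exclude two-body bound states at the cutoff scale and normalizable zero-energy states. The endpoint values $b=(k(w),k(-w))$ of the null vectors $k$ form a subspace $L\subset\mathbb C^2$. By (B), $M(b)=(k,V^1k)$ is a well-defined Hermitian form on $L$. Let $P$ be the orthogonal projection onto $L$, and extend $M$ to $\mathbb C^2$ by $M(b)=M(Pb)$.

### B. Effective field theory

Let $\delta_\epsilon(s)=\epsilon^{-1}\delta_1(s/\epsilon)$, where $\delta_1$ is real, even, smooth, supported in $[-w,w]$, and has unit integral. Define

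$$\nu=\int\delta_\epsilon^2\equiv\frac\Lambda\pi,\qquad S=\int\delta_\epsilon\phi,\qquad J=\frac1\nu\int\delta_\epsilon\phi',\qquad \theta(s)=\int_0^s\delta_1 .$$

The four contact couplings are the coefficients of a Hermitian form in $(S,J)$. We let them run as

$$(\phi,V^\epsilon\phi)=-\nu|J|^2+\nu B(S,J)+M(S,J)+O(\epsilon)(|S|^2+|J|^2),\tag{2}$$

with fixed Hermitian forms $B\ge0$ and $M$. At $\epsilon=1$,

$$t(U)=\int|U'-J\delta_1|^2+\nu B(S,J).$$

The null vectors are $S+J\theta$ with $B(S,J)=0$, and their endpoint values are $S\pm J/2$. Thus (A) and (B) hold, and every pair $(L,M)$ can be obtained.

The vertex of Ref. [3] is $\lambda|S|^2+2a\nu\,\mathrm{Re}(i\bar SJ)+c\nu^2|J|^2$. With the running couplings of that paper, whose integration constants are $\mu,\alpha,\gamma$, it equals

$$-\nu|J|^2+\frac{\mu\nu}{2\nu+\mu}\,|J-2i\alpha S|^2+2\gamma|S|^2.\tag{3}$$

Flows with finite $\mu$ start at the isolated fixed point and have $B=0$. Flows with $\mu=\infty$ start on the fixed line and have $B=|J-iaS|^2$, with $a=2\alpha$.

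### C. The limiting Hamiltonian

The planes $\Pi_e$ cut $\mathbb R^N$ into $N!$ chambers. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the Sobolev $H^1$ and $H^2$ norms taken chamber by chamber, so that jumps are allowed. Let $b_e(\Psi)$ be the pair of values of $\Psi$ at $s_e=\pm0$. For $\|\Psi\|_1<\infty$ define

$$Q(\Psi)=\sum_{\rm chambers}\int|\nabla\Psi|^2+\sum_e\int_{\Pi_e}M_e(b_e(\Psi)),\qquad D(\Psi)^2=\sum_e\int_{\Pi_e}|(1-P_e)b_e(\Psi)|^2 .$$

By the trace inequality, $Q_z(\Psi)\equiv Q(\Psi)+z\|\Psi\|^2\ge\frac12\|\Psi\|_1^2$ for large $z$. The restriction of $Q$ to $D(\Psi)=0$ is therefore closed, and defines a self-adjoint operator $H$. Its boundary conditions are

$$b_e\in L_e,\qquad F_e\equiv\big(\partial_{n_e}\Psi|_{+0},\,-\partial_{n_e}\Psi|_{-0}\big)-M_eb_e\ \perp\ L_e.\tag{4}$$

Every point interaction on the line has this form [14].

### D. Main result

Let $\epsilon^2W_\epsilon(x)$ be the number of triples of particles that fit into an interval of length $6m\epsilon$. This is a regulated three-body contact interaction. The cutoff Hamiltonian is

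$$H_\epsilon(g)=-\Delta+\sum_eV_e^\epsilon+gW_\epsilon .$$

Let $H^0(g)=-\Delta+\sum_eV^0_e+gW_1$. In a sector of given particle content and statistics, let $g_N$ be the smallest $g$ for which $H^0(g)\ge0$.

**Theorem.** *Assume (A) and (B).*

1. *For every $N$ and every sector, $g_N\le g_*\equiv3\max_e\|V_e^0\|$.*
2. *If $g<g_N$, then $\inf\operatorname{spec}H_\epsilon(g)\le-c_0\epsilon^{-2}$ for small $\epsilon$.*
3. *If $g>g_N$, then $H_\epsilon(g)$ is bounded below uniformly for small $\epsilon$, and for sufficiently large $z$,*

$$\big\|(H_\epsilon(g)+z)^{-1}-(H+z)^{-1}\big\|\le\frac{C}{\ln(1/\epsilon)}.\tag{5}$$

Throughout, $C$ and $c_0$ denote positive constants independent of $\epsilon$. They may depend on $N$.

Part 2 follows by scaling. Take a normalized state in which $H^0(g)$ has negative expectation value, and shrink it by the factor $\epsilon$. The leading terms give $-c_0\epsilon^{-2}$, and the remaining terms in (1) give $O(\epsilon^{-1})$.

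## III. Three-body collapse

Consider one particle interacting through (3) with two identical bosons. As in Ref. [3], the bosons do not interact with each other. We show that $g_3>0$ for every finite $\mu$, and also for $\mu=\infty$ with small $a\neq0$. In these cases the theory with $g=0$ collapses.

The center-of-mass energy can be made arbitrarily small, so we work in the plane of relative motion. Label the two interacting pairs by $e=1,2$. Their normals satisfy $n_1\cdot n_2=\cos\vartheta>0$, with $\vartheta=\pi/3$ for equal masses.

Set $\epsilon=1$. For a function $d_e$ on $\Pi_e$, let $T_e=\delta_1(s_e)d_e$. Then

$$\|T_e\|^2-2\,\mathrm{Re}(T_e,\partial_{n_e}\psi)=-\nu\|J_e\|^2+\nu\|J_e-d_e\|^2 .$$

For $B=0$ this is an upper bound on $(\psi,V_e^0\psi)$ for any $d_e$. On the fixed line it equals $(\psi,V_e^0\psi)$ when $d_e=iaS_e$. Completing the square gives, in both cases,

$$(\psi,H^0(0)\psi)\le\|G\|^2-2\cos\vartheta\;\mathrm{Re}(T_1,T_2),\qquad G=\nabla\psi-n_1T_1-n_2T_2.\tag{6}$$

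Let $\chi$ be radial, smooth, compactly supported, and equal to 1 near the origin, with $0\le\chi\le1$. In two dimensions $\|\nabla\chi\|$ can be made arbitrarily small. It is unchanged when $\chi$ is replaced by $\chi_R(y)=\chi(y/R)$.

For finite $\mu$, choose

$$\psi=\chi_R\,[\theta(s_1)+\theta(s_2)],\qquad d_e=\chi_R|_{\Pi_e}.$$

This state is symmetric in the bosons, and

$$G=[\theta(s_1)+\theta(s_2)]\nabla\chi_R+\sum_en_e\delta_1(s_e)(\chi_R-d_e).$$

Both $\theta$ and $s\delta_1(s)$ are bounded. Hardy's inequality $\|(\chi_R-d_e)/s_e\|\le2\|\partial_{n_e}\chi_R\|$ then gives $\|G\|\le C\|\nabla\chi\|$. As $R\to\infty$,

$$(T_1,T_2)\to\int d^2y\,\delta_1(s_1)\delta_1(s_2)=\frac1{\sin\vartheta}.\tag{7}$$

The right side of (6) is thus asymptotically at most $C\|\nabla\chi\|^2-2\cot\vartheta$, which is negative for suitable $\chi$.

This argument also covers the sharp relative-momentum cutoff of Ref. [3], for which $\delta_1(s)=\sin(s)/\pi s$. The functions $\theta$ and $s\delta_1$ are still bounded. The limit $1/\sin\vartheta$ follows by dominated convergence in momentum space, because the Fourier transform of $\delta_1$ is bounded and equals 1 near zero. Scaling then gives a three-body energy below $-c_0\Lambda^2$.

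On the fixed line, with a finite-range regulator, choose

$$\psi=\chi_R\,[1+ia\theta(s_1)]\,[1+ia\theta(s_2)].$$

Without the factor $\chi_R$, we have $S_1=1+O(a)$ everywhere. Outside a bounded set, $S_1=1+ia\theta(s_2)$ exactly on the support of $\delta_1(s_1)$, since $\theta(s_2)$ is locally constant there. The same holds with $1\leftrightarrow2$. Hence $G$ is $O(a^2)$ and has bounded support.

Restoring $\chi_R$ adds at most $C\|\nabla\chi\|$ to $\|G\|$. For large $R$ the right side of (6) is then at most

$$C(a^4+\|\nabla\chi\|^2)-2a^2[1+O(a)]\cot\vartheta,$$

which is negative for small $a\ne0$ and suitable $\chi$.

## IV. Continuum limit

The operators $H_\epsilon$ and $H$ commute with permutations of like particles. We may therefore ignore statistics until Sec. IV E.

### A. Hard rods

Attach to particle $i$ a rod of half-length $\epsilon m_i$, centered at $x_i$. Two rods overlap exactly when $|s_e|<\epsilon w_e$. Let $\Omega_0$ be the set of configurations with no overlap. The familiar hard-rod map [15],

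$$\Phi(x)_i=x_i+\epsilon\sum_jm_j\,\mathrm{sgn}(x_i-x_j),$$

translates the chambers onto the components of $\Omega_0$. We extend this picture to configurations containing interacting pairs.

A *block* is a single particle or an overlapping pair. Give each block a rod centered at its center of mass, with half-length $\epsilon$ times its total mass. This rod contains the rods of its members. A *tile* is the set of configurations with prescribed blocks, whose rods are disjoint and appear in a prescribed order. Distinct tiles are disjoint. Let $\Omega_3$ be the complement of their union.

An *$e$-segment* is a set $\{\xi+sn_e:|s|<\epsilon w_e\}$ with $\xi\in\Pi_e$. The operator $V^\epsilon_e$ acts on each such segment separately. The following facts hold up to null sets.

**(a)** A tile is a product of intervals $|s_e|<\epsilon w_e$, one for each pair block, and a translate of a fixed cone in the block centers $X$. An $e$-segment lies either in one tile that has $e$ as a block, or entirely in $\Omega_3$. Indeed, the rod of a block does not depend on its internal coordinate.

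**(b)** At an end of an $e$-segment, the two particle rods touch and exactly fill the rod of the block. The end faces of a tile with $p$ pairs are therefore faces of tiles with $p-1$ pairs. For $p=1$, the two ends of a segment are the images under $\Phi$ of the two sides of one point of $\Pi_e$. This correspondence is a translation on each chamber face.

**(c)** On $\Omega_3$ we have $W_\epsilon\ge\epsilon^{-2}$. To see this, suppose that no three particles fit into a length $6m\epsilon$. The overlapping pairs are then disjoint and define blocks. If two block rods overlapped, at least one block would be a pair, and the centers would be less than $4m\epsilon$ apart. Each particle is within $m\epsilon$ of its block center, so three particles would fit into $6m\epsilon$. The configuration therefore lies in a tile.

### B. Stability

Call an $e$-segment *crowded* if a third particle lies within $3m\epsilon$ of the center of mass of $e$. At every point of such a segment, $e$ belongs to a triple counted by $W_\epsilon$. A triple contains three pairs, so at most $3\epsilon^2W_\epsilon$ crowded segments pass through any point.

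Uncrowded segments through a common point belong to disjoint pairs, and hence are orthogonal. We can assign to each of them its own term $|\partial_{n_e}\psi|^2$ from the kinetic energy.

Apply this to $H^0(g)$. Each uncrowded segment contributes $t\ge0$. The crowded segments together contribute at least $-g_*(\psi,W_1\psi)$. Thus $H^0(g_*)\ge0$, which proves part 1.

Now let $g\ge g_1\equiv g_*+1$, and apply the same argument to $H_\epsilon(g)$ in $\Omega_3$ only. The subleading terms in (1) cost at most $C\epsilon^{-1}\int_{\Omega_3}|\psi|^2$. By (c), they are absorbed by $\frac12W_\epsilon$ for small $\epsilon$. Therefore

$$(\psi,H_\epsilon\psi)\ge\sum_{\rm tiles}\Big[\int|\nabla_X\psi|^2+\sum_{\text{pair blocks }e}\int d\xi\;t_e^\epsilon(\psi)\Big]+\tfrac12(\psi,W_\epsilon\psi).\tag{8}$$

Here $\nabla_X$ is the gradient orthogonal to the normals of the pair blocks, and

$$t^\epsilon(\phi)=\int_{-\epsilon w}^{\epsilon w}|\phi'|^2+(\phi,V^\epsilon\phi).$$

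### C. Lower bound on the energy

We first bound $t^\epsilon(\phi)$ in terms of the endpoint values $b$ of $\phi$. Write $U=k+U_\perp$, with $k$ a null vector of $t$ and $U_\perp$ orthogonal to all null vectors, and let $\beta=\|U_\perp\|_{H^1}$. The form $t$ has discrete spectrum, so $t(U)\ge c_0\beta^2$. Assumption (B) gives $\|k\|\le C(|b|+\beta)$. It follows that

$$|(1-P)b|\le C\beta,\qquad \epsilon^{-1}\!\int|\phi|^2\le C(|b|^2+\beta^2),\qquad (U,V^1U)=M(b)+O(|b|\beta+\beta^2).$$

Hence $t^\epsilon\ge M(b)+c_0\beta^2/\epsilon-C\epsilon|b|^2$ for small $\epsilon$, and so

$$t^\epsilon(\phi)\ge M(b)+\frac{c_0}\epsilon|(1-P)b|^2+\frac1{\sqrt\epsilon}\int|\phi|^2-C\sqrt\epsilon\,|b|^2.\tag{9}$$

Insert (9) into (8) and put $\Psi=\psi\circ\Phi$. The tiles without pairs give the kinetic term of $Q(\Psi)$. By (b), the tiles with one pair give the boundary terms of $Q(\Psi)$, together with $c_0D(\Psi)^2/\epsilon$.

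For tiles with two or more pairs, the boundary terms are at least $-C\int|b|^2$. By (b), these integrals are over faces of tiles that still contain a pair. On such a tile, the trace inequality in $X$ gives

$$C\int_{\rm faces}|\psi|^2\le\int_{\rm tile}\big(|\nabla_X\psi|^2+C'|\psi|^2\big).$$

The gradient term has not been used, and $C'\le\frac12\epsilon^{-1/2}$ for small $\epsilon$. These boundary terms are therefore absorbed. Using (c) once more, we obtain

$$\begin{aligned}(\psi,H_\epsilon\psi)\ge{}&Q(\Psi)+\frac{c_0}{\epsilon}D(\Psi)^2-C\sqrt\epsilon\,\|\Psi\|_1^2\\&+\frac1{2\sqrt\epsilon}\int_{\mathbb R^N\setminus\Omega_0}|\psi|^2+\tfrac14(\psi,W_\epsilon\psi).\end{aligned}\tag{10}$$

In particular, $H_\epsilon(g)+z\ge\frac14$ for $g\ge g_1$ and small $\epsilon$.

### D. Comparison of the resolvents

Fix $f$ with $\|f\|=1$ and let $u=(H+z)^{-1}f$, so that $\|u\|_1\le2$. We compare $(f,u)$ with

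$$\mathcal F_\epsilon\equiv(f,(H_\epsilon+z)^{-1}f)=\sup_\psi\big[2\,\mathrm{Re}(f,\psi)-(\psi,(H_\epsilon+z)\psi)\big].\tag{11}$$

Let $\rho_T$ be the distance from $y$ to the subspace on which the three particles of a triple $T$ coincide, and let $\rho=\min_T\rho_T$. Take a smooth monotone function $h$ that equals 0 on $(-\infty,0]$ and 1 on $[1,\infty)$. Put

$$r=\epsilon^{1/16},\qquad \ell=\ln(1/r),\qquad \eta=\prod_Th\!\left(\frac{2\ln(\rho_T/r)}{\ell}\right).$$

Thus $\eta=0$ for $\rho\le r$ and $\eta=1$ for $\rho\ge\sqrt r$. For any $v$ with $\|v\|_1<\infty$, define $\mathcal R(v)=(f,v)-Q_z(u,v)$. The Appendix proves, uniformly in $f$, that

$$\|(1-\eta)u\|_1^2\le C/\ell,\tag{12}$$

$$\|\eta u\|_2\le Cr^{-2},\tag{13}$$

$$|\mathcal R(v)|\le C\ell^{-1/2}\|v\|_1+Cr^{-2}D(v).\tag{14}$$

*Upper bound on $\mathcal F_\epsilon$.* On each chamber $\Phi$ is a translation by $O(\epsilon)$. Such a translation changes an $H^1$ function on the chamber, extended by zero, by at most $C\sqrt\epsilon\|\Psi\|_1$ in $L^2$. Consequently

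$$|(f,\psi)-(f,\Psi)|\le C\sqrt\epsilon\,\|\Psi\|_1+\|\psi\|_{L^2(\mathbb R^N\setminus\Omega_0)}.$$

With $v=\Psi-u$ we have $D(v)=D(\Psi)$ and

$$2\,\mathrm{Re}(f,\Psi)-Q_z(\Psi)=(f,u)+2\,\mathrm{Re}\,\mathcal R(v)-Q_z(v).$$

By (10), the bracket in (11) is therefore at most

$$(f,u)+2|\mathcal R(v)|-\tfrac14\|v\|_1^2-\frac{c_0}\epsilon D(v)^2-\tfrac14(\psi,W_\epsilon\psi)+C\sqrt\epsilon.\tag{15}$$

Inserting (14) and maximizing over $\|v\|_1$ and $D(v)$ gives

$$\mathcal F_\epsilon\le(f,u)+C(\ell^{-1}+\epsilon r^{-4}+\sqrt\epsilon)\le(f,u)+C/\ell.$$

*Lower bound on $\mathcal F_\epsilon$.* We build a trial state by inserting zero-energy solutions into $\eta u$.

For a function $\phi(s)$, form its averages over $(0,2\epsilon w)$ and $(-2\epsilon w,0)$. Let $(\bar b_+,\bar b_-)$ be the projection of this pair onto $L$, and let $k$ be the null vector with these endpoint values. Define

$$E\phi(s)=\begin{cases}k(s/\epsilon),&|s|<\epsilon w,\\[2pt] \big(2-\frac{|s|}{\epsilon w}\big)\bar b_\pm+\big(\frac{|s|}{\epsilon w}-1\big)\phi(s),&\epsilon w<\pm s<2\epsilon w,\\[2pt] \phi(s),&|s|>2\epsilon w.\end{cases}$$

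The linear map $E$ is uniformly bounded on $L^2(I)$, where $I=(-2\epsilon w,2\epsilon w)$.

Suppose that $\phi$ is $H^1$ on each half-line and has boundary values $b\in L$. Then $E\phi\in H^1(\mathbb R)$, and $|\phi-\bar b_\pm|\le C\sqrt\epsilon\,\|\phi'\|_{L^2(I)}$ on the respective halves of $I$. Since $t(k)=0$,

$$\int_I|(E\phi)'|^2+(E\phi,V^\epsilon E\phi)\le M(b)+C\epsilon|b|^2+C\int_I|\phi'|^2.\tag{16}$$

Take $\psi=\prod_eE_e\,(\eta u)$. It vanishes for $\rho<r/2$, so $W_\epsilon\psi=0$. Because $r\gg\epsilon$, in the region $\rho>r/2$ the slabs $|s_e|<2\epsilon w_e$ intersect only for disjoint pairs. The corresponding $E_e$ act on different Cartesian coordinates. They commute and preserve one another's constraints $b_e\in L_e$. Hence $\psi\in H^1(\mathbb R^N)$.

Outside the slabs, $\psi=\eta u$. Inside them, a derivative orthogonal to the active normals commutes with the active $E_e$. Its contribution to the energy is at most

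$$C\int_{\rm slabs}|\nabla(\eta u)|^2\le C\epsilon\|\eta u\|_2^2 .$$

Along $n_e$ we apply (16) to $\prod_{e'\ne e}E_{e'}(\eta u)$. The last term of (16) obeys the bound just displayed. The boundary values differ from $b_e(\eta u)$ only where $\Pi_e$ crosses another slab. These are layers of width $O(\epsilon)$, and $b_e(\eta u)$ is piecewise $H^1$. The difference therefore has $L^2$ norm at most $C\sqrt\epsilon\|\eta u\|_2$. With (13), we find

$$(\psi,H_\epsilon\psi)\le Q(\eta u)+C\sqrt\epsilon\,r^{-4},\qquad\|\psi-\eta u\|\le C\sqrt\epsilon\,r^{-2}.$$

Substituting in (11) and using (12),

$$\mathcal F_\epsilon\ge(f,u)-Q_z((1-\eta)u)-C\epsilon^{1/4}\ge(f,u)-C/\ell.$$

Both bounds are uniform in $f$, and the difference of the resolvents is self-adjoint. This proves (5) for $g\ge g_1$.

### E. Couplings down to the critical value

Restrict to the chosen sector, and let $g_N<g'<g<g_1$. Write $g'=(1-\tau)g_N+\tau g_1$ with $0<\tau<1$. Then $H_\epsilon(g')$ is a convex combination of two operators:

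- a rescaled copy of $\epsilon^{-2}H^0(g_N)$, which is nonnegative;
- $H_\epsilon(g_1)$ with the subleading terms in (1) divided by $\tau$, which is uniformly bounded below by (10).

We can thus choose $z$ so that $A=H_\epsilon(g')+z\ge1$ for small $\epsilon$. With $K=A^{-1/2}W_\epsilon A^{-1/2}\ge0$,

$$R_\epsilon(g)\equiv(H_\epsilon(g)+z)^{-1}=A^{-1/2}\,[1+(g-g')K]^{-1}A^{-1/2}.$$

For $0<p<q$ and $x\ge0$,

$$0\le\frac1{1+px}-\frac1{1+qx}\le\frac{(q-p)(q+1)}p\left[\frac1{1+qx}-\frac1{1+(q+1)x}\right].$$

Setting $p=g-g'$, $q=g_1-g'$ and $x=K$ gives

$$0\le R_\epsilon(g)-R_\epsilon(g_1)\le C\,[R_\epsilon(g_1)-R_\epsilon(g_1+1)].$$

Both resolvents on the right satisfy (5), so $R_\epsilon(g)$ does too. This completes the proof of the theorem.

## V. Special cases

### A. Isolated fixed point

The rate in (5) cannot be improved in general. Take the three-particle system of Sec. III with $\mu=\gamma=0$ and $g\ge g_1$. Let $u\propto e^{-|y|^2}$ and $f=(-\Delta+z)u$, normalized so that $\|f\|=1$. All normal derivatives of $u$ vanish on the collision planes, and $M_e=0$. Hence $u=(H+z)^{-1}f$ and $\mathcal R\equiv0$.

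For a small fixed $\kappa$, the map $\Phi$ sends the set $\rho<\kappa\epsilon$ into the region where $W_\epsilon=\epsilon^{-2}$. We use $u=\Psi-v$ and the standard two-dimensional inequality $\epsilon^{-2}\int_{\rho<\kappa\epsilon}|v|^2\le C\ell\|v\|_1^2$. They give

$$c_0\le\epsilon^{-2}\int_{\rho<\kappa\epsilon}|u|^2\le2(\psi,W_\epsilon\psi)+C\ell\|v\|_1^2 .$$

Equation (15) now yields $\mathcal F_\epsilon\le(f,u)-c_0/\ell$ for small $\epsilon$. The norm in (5) is thus exactly of order $1/\ln\Lambda$, as expected for a marginally irrelevant three-body coupling.

### B. Fixed line

For $\mu=\infty$, the constraint in (4) is $b_+/b_-=(1+i\alpha)/(1-i\alpha)$. As in Ref. [16], it is removed by multiplying $\Psi$ by a constant phase in each chamber. The operator $H$ then becomes the Hamiltonian of a mixture with an interspecies delta potential of strength $2\gamma/(1+\alpha^2)$, for unit masses. The theorem identifies this mixture as the continuum limit for every $N$ when $g>g_N$. Section III shows that the identification can fail at $g=0$, even for arbitrarily small $a$.

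### C. Identical fermions

A pair of identical fermions feels only the odd part of $V^\epsilon$, so the even part may be set to zero. Assumptions (A) and (B) then need to be checked only on odd functions. They hold for any bounded, even, finite-range local potential at its first odd-wave resonance. For such potentials and $g>g_N$, the theorem gives the $N$-body Cheon–Shigehara model [17], with the scattering length set by $V^1$.

## VI. Conclusion

The correspondence between one-dimensional contact field theories and point-interaction boundary conditions holds for every particle number, for all four two-body parameters, and for arbitrary masses and statistics. It requires in general one ingredient that two-body scattering does not reveal, a three-body repulsion. This coupling needs no fine-tuning and leaves no parameter in the limit. No interaction among four or more particles is required.

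The convergence proof applies to regulators of finite spatial range. For the sharp momentum cutoff we have proved only the collapse at finite $\mu$. The sufficient coupling is independent of $N$, but the constant in (5) is not, so the thermodynamic limit is not addressed. We have also not treated couplings tuned to $g_N$, where a finite few-body scale may survive.

## Appendix: Estimates for the limiting Hamiltonian

Each chamber is a convex polyhedral cone, so its $H^1$ functions extend boundedly to $\mathbb R^N$, and their traces lie in $H^{1/2}$. We use the fractional Hardy inequality $|x|^{-p}\le C(-\Delta)^{p/2}$ on $\mathbb R^n$, valid for $0<p<n$ [18]. Its case $n=2$, $p=1$, together with the two-dimensional logarithmic Hardy inequality, gives

$$\int\frac{|v|^2}{\rho_T}+\int_{\rho_T<1/2}\frac{|v|^2}{\rho_T^2\ln^2\rho_T}\le C\|v\|_1^2.\tag{A1}$$

The arguments below hold for any small $r$.

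**Proof of (12).** Fix a triple $T$. Define

$$\omega=\frac1\ell\int_{\rho_T}^1\max\{0,\ln(s/r)\}\,\frac{ds}s\quad\text{for }\rho_T<1,$$

and $\omega=0$ otherwise. For $\rho_T<1$ we have $0\le\omega\le\ln(1/\rho_T)$ and $|\nabla\omega|\le1/\rho_T$. Moreover, $-\Delta\omega=1/(\ell\rho_T^2)$ for $r<\rho_T<1$, and $\omega$ is constant for $\rho_T<r$.

Test the equation for $u$ with $\omega u$:

$$\mathrm{Re}(f,\omega u)=\int\omega(|\nabla u|^2+z|u|^2)+\sum_e\int_{\Pi_e}\omega M_e(b_e)+\frac12\int\nabla\omega\cdot\nabla|u|^2 .$$

Dropping the first term on the right and integrating the last by parts in each chamber, we get

$$\frac1{2\ell}\int_{r<\rho_T<1}\frac{|u|^2}{\rho_T^2}\le\|\omega u\|+\frac12\int_{\rho_T=1}|u|^2+C\sum_e\int_{\Pi_e}(\omega+|\partial_{n_e}\omega|)\,|b_e|^2 .$$

The first two terms on the right are bounded by (A1) and the trace theorem. In the sum there are two cases.

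- If $e\subset T$, then $\partial_{n_e}\omega=0$ on $\Pi_e$, and $\omega\le C\rho_T^{-1/2}$. The fractional Hardy inequality with $n=1$, $p=\frac12$ applies.
- If $e\not\subset T$, then on $\Pi_e$ the function $\rho_T$ is comparable to the distance to a subspace of codimension two. The same inequality with $n=2$, $p=1$ applies.

Therefore

$$\int_{r<\rho_T<1}\frac{|u|^2}{\rho_T^2}\le C\ell.\tag{A2}$$

Let $\zeta=1-\eta$. Its gradient satisfies

$$|\nabla\zeta|\le\frac C\ell\sum_T\frac{\mathbf 1_{\{r<\rho_T<\sqrt r\}}}{\rho_T}.\tag{A3}$$

Testing the equation with $\zeta^2u$ gives

$$Q_z(\zeta u)=\mathrm{Re}(f,\zeta^2u)+\|u\nabla\zeta\|^2.$$

The first term is $O(r^{1/4})$ by (A1). The second is $O(1/\ell)$ by (A2) and (A3). This proves (12).

**Proof of (13).** For a small fixed $\kappa$, a ball of radius $\kappa r$ centered in the region $\rho>r$ meets only planes belonging to disjoint pairs. Choose Cartesian coordinates that include their variables $s_e$. Let $H'=\sum_{k=1}^Nh_k$ be the Hamiltonian containing only these point interactions. Each $h_k$ is a free or point-interaction Hamiltonian in one coordinate.

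The $h_k$ commute and are bounded below. Hence, for a sufficiently large constant $C_1$,

$$\|(h_k+C_1)^{1/2}(h_l+C_1)^{1/2}v\|\le\|(H'+NC_1)v\|.$$

It follows that the graph norm of $H'$ controls all second derivatives away from the planes.

Choose a product cutoff $\chi$ supported in the ball and equal to 1 on a concentric ball of comparable radius, with $|\nabla^j\chi|\le Cr^{-j}$. Each factor can be taken constant near $s_e=0$. Then $\chi u$ lies in the domain of $H'$, and

$$(H'+z)\chi u=\chi f-2\nabla\chi\cdot\nabla u-u\Delta\chi .$$

Summing over a cover with bounded overlap gives $\|\nabla^2u\|_{L^2(\rho>r)}\le Cr^{-2}$, which implies (13). It also shows that (4) holds for $\rho>r$. The trace theorem gives $\|\eta F_e\|_{L^2(\Pi_e)}\le Cr^{-2}$.

**Proof of (14).** Split $v=\eta v+\zeta v$. Integration by parts gives

$$\mathcal R(\eta v)=\sum_e\int_{\Pi_e}\eta\,F_e^\dagger\,b_e(v).$$

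Since $F_e\perp L_e$, its modulus is at most $Cr^{-2}D(v)$.

Next, (A1) and (A3) give $\|\zeta v\|_1\le C\|v\|_1$ and $|(f,\zeta v)|\le Cr^{1/4}\|v\|_1$. Let $\zeta'$ be defined like $\zeta$, with $r$ replaced by $\sqrt r$. It equals 1 on the support of $\zeta$. Applying (12) to $\zeta'$, we obtain

$$|Q_z(u,\zeta v)|=|Q_z(\zeta'u,\zeta v)|\le C\ell^{-1/2}\|v\|_1 .$$

Adding the two parts proves (14).
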